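\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\epsilon}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\uCP}{\underline{CP}}
\newcommand{\oCP}{\overline{CP}}

\begin{document}

\title{An Elementary Proof of the Formula for Subadditive
Measure-theoretic Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification}: 37D35, 37A35}

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Abstract.} Cao, Hu and Zhao proved that four notions of
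measure-theoretic pressure for a subadditive potential and an ergodic
measure all equal the entropy plus the mean growth rate of the potential.
This paper gives a short proof of their theorem in its full generality.
The upper bound comes from Birkhoff's theorem applied to one function.
The lower bound comes from Jensen's inequality and needs no ergodic
theorem. The theorems of Brin--Katok, Shannon--McMillan--Breiman and
Kingman are not used, nor is Katok's entropy formula. As complements, we
treat sets of positive measure and deduce the supadditive formula.}
\end{minipage}
\end{center}

\vskip0.5cm
{\small{\bf Key words and phrases.} \ subadditive potential,
measure-theoretic pressure, inverse variational principle, ergodic measure.}
\vskip0.5cm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The entropy of an ergodic measure can be read off from covers of large
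sets by dynamical balls. Bowen (\cite{bowen}) did this with covers of
variable length, and Katok (\cite{katok}) with balls of one length covering
a fixed proportion of the measure. For a continuous potential, the first
approach was extended to pressure by Pesin and Pitskel' (\cite{pp}, see also
the book \cite{pesin}), and the second by He, Lv and Zhou (\cite{hlz}).

Subadditive potentials entered the theory through the study of nonconformal
repellers by Falconer (\cite{falconer}) and Barreira (\cite{barreira}). Their
variational principle was proved without regularity assumptions by Cao, Feng
and Huang (\cite{cfh}). In the same generality, Cheng, Zhao and Cao
(\cite{czc}) obtained the analogue of Katok's formula. Cao, Hu and Zhao
(\cite[Theorem A]{chz}) then showed that the spanning set pressure, the
Carath\'eodory pressure and the two capacity pressures of an ergodic measure
$\mu$ all equal $h_\mu(T)+\F_*(\mu)$. Related formulas have since been found
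for nonergodic measures (\cite{fcz}), along unstable manifolds (\cite{zlz}),
and for average pseudo-orbits (\cite{cl}).

The proof in \cite{chz} combines the Brin--Katok local entropy formula
(\cite{bk}), the ergodic theorems of Birkhoff and Kingman (\cite{kingman}),
and a lemma comparing the potential with Birkhoff sums. One of the four
equalities is quoted from \cite{czc}. The proof there uses the
Shannon--McMillan--Breiman theorem, Kingman's theorem, a count of the
partition elements met by a dynamical ball, and the additive formula of
\cite{hlz}. Even for the zero potential, the local entropy formula remains
the usual route to the lower bound (see e.g.\ \cite[Lemma 3.1]{morales}).

This paper proves all four equalities together from two direct estimates,
and the only ergodic theorem involved is Birkhoff's. The saving comes from
never studying the entropy and the potential separately along typical orbits.
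For the upper bound, we average the sum of the potential and the information
function of one fixed length. For the lower bound, we use the members of a
cover as an alphabet, spell every orbit segment in this alphabet, and
integrate. Subadditivity bounds the potential of a word by the sum over its
letters, which is the inequality needed. Since only integrals are compared,
no pointwise limit has to be identified.

The individual devices are classical. Concatenation of the members of a cover
goes back to \cite{bowen}. Greedy cutting of orbits is the method of
Katznelson and Weiss (\cite{kw}), Steele (\cite{steele}) and Ornstein and
Weiss (\cite{ow}) for the pointwise convergence theorems; see \cite{shields}
and the recent paper \cite{tal}. Our use of Jensen's inequality is the
Kraft--Gibbs bound of source coding (\cite[Chapter 5]{ct}). Shrinking a
partition to compact sets and sorting times by residue classes both appear in
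Misiurewicz's proof of the variational principle (\cite{mis}), and the latter
is applied to subadditive potentials in \cite{cfh,chz}. Our lower bound may be
viewed as a variable length version of the inequality
$h_\mu(T)+\F_*(\mu)\le P(T,\F)$ of \cite{cfh}. The contribution here is the
proof of Theorem~A assembled from these devices; we claim no novelty for the
statements of Theorems~A--C.

Section~2 contains the definitions and the statements. The whole proof of
Theorem~A is in Section~3. Sections~4 and~5 derive two complements from it,
Theorem~B on sets of positive measure and Theorem~C on supadditive potentials.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $(X,T)$ is a topological dynamical system (TDS): a continuous
map $T$ of a compact metric space $(X,d)$. We write $\mathcal{M}_T$ for the
invariant Borel probability measures, $\mathcal{E}_T$ for the ergodic ones,
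and $\|\cdot\|$ for the supremum norm. Put
\[
d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy),\qquad
B_n(x,\e)=\{y\in X: d_n(x,y)<\e\}.
\]
A \emph{subadditive potential} is a sequence $\F=\{f_n\}_{n\ge1}$ of
continuous real functions with $f_{n+m}\le f_n+f_m\circ T^n$. For
$\mu\in\mathcal{M}_T$ and $\e>0$, set
\[
\F_*(\mu)=\lim_{n\to\infty}\frac1n\int f_n\dmu\in[-\infty,\infty),
\qquad f_n^\e(x)=\sup_{y\in B_n(x,\e)}f_n(y).
\]
The next three definitions are those of \cite{chz}. Covers and spanning sets
may be taken countable, since otherwise the sums below are infinite.

\begin{definition}\label{def1}
A set $E\subset X$ is \emph{$(n,\e,\delta)$-spanning} if
$\mu(\bigcup_{x\in E}B_n(x,\e))\ge1-\delta$. With the infimum over all such
$E$, put
\begin{gather*}
P_\mu(T,\F,n,\e,\delta)=\inf_E\sum_{x\in E}\exp f_n^\e(x),\\
P_\mu(T,\F)=\lim_{\delta\to0}\liminf_{\e\to0}\limsup_{n\to\infty}
\frac1n\log P_\mu(T,\F,n,\e,\delta).
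\end{gather*}
\end{definition}

\begin{definition}\label{def2}
For $Z\subset X$ and $s\in\mathbb{R}$, put
\[
M(Z,\F,s,N,\e)=\inf\sum_i\exp\bigl(-sn_i+f^\e_{n_i}(x_i)\bigr),
\]
the infimum being over the covers $\{B_{n_i}(x_i,\e)\}_i$ of $Z$ with all
$n_i\ge N$. Then set
\begin{gather*}
P_Z(T,\F,\e)=\inf\bigl\{s:\lim_{N\to\infty}M(Z,\F,s,N,\e)=0\bigr\},\\
P_Z(T,\F)=\liminf_{\e\to0}P_Z(T,\F,\e),\qquad
P^*_\mu(T,\F)=\liminf_{\e\to0}\inf_{\mu(Z)=1}P_Z(T,\F,\e).
\end{gather*}
\end{definition}

\begin{definition}\label{def3}
Let $\Lambda(Z,\F,n,\e)$ be the infimum of $\sum_i\exp f_n^\e(x_i)$ over the
covers $\{B_n(x_i,\e)\}_i$ of $Z$, and put
\begin{gather*}
\oCP_Z(T,\F,\e)=\limsup_{n\to\infty}\frac1n\log\Lambda(Z,\F,n,\e),\\
\oCP{}^*_\mu(T,\F)=\liminf_{\e\to0}\lim_{\delta\to0}
\inf_{\mu(Z)\ge1-\delta}\oCP_Z(T,\F,\e).
\end{gather*}
Taking the lower limit in $n$ instead defines $\uCP_Z(T,\F,\e)$ and
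$\uCP^*_\mu(T,\F)$.
\end{definition}

\begin{TheoremA}
Let $\F$ be a subadditive potential on a TDS $(X,T)$, and let
$\mu\in\mathcal{E}_T$. If $\F_*(\mu)>-\infty$ or $h_\mu(T)<\infty$, then
\[
P^*_\mu(T,\F)=\uCP^*_\mu(T,\F)=\oCP{}^*_\mu(T,\F)=P_\mu(T,\F)
=h_\mu(T)+\F_*(\mu).
\]
\end{TheoremA}

\begin{remark}
This is \cite[Theorem A]{chz} together with the remark following it. The
hypothesis only excludes the undefined sum $\infty-\infty$; in particular,
infinite entropy is allowed. In \cite{chz} the parameter of
Definition~\ref{def2} is written as $s\ge0$, but it must run over
$\mathbb{R}$ because the pressure can be negative.
\end{remark}

The next theorem recovers the inverse variational principle of \cite{chz},
and the fact from \cite{czc} that the limit in $\delta$ can be dropped from
Definition~\ref{def1}.

\begin{TheoremB}
Under the hypotheses of Theorem~A, the following hold.
\begin{enumerate}
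\item[(i)] $P_Z(T,\F)\ge h_\mu(T)+\F_*(\mu)$ for every Borel set $Z$ with
$\mu(Z)>0$, and equality holds for some set of full measure.
\item[(ii)] For every $\delta\in(0,1)$,
\[
\lim_{\e\to0}\limsup_{n\to\infty}\frac1n\log P_\mu(T,\F,n,\e,\delta)
=h_\mu(T)+\F_*(\mu),
\]
and the same is true with the lower limit in $n$.
\end{enumerate}
\end{TheoremB}

\begin{remark}
Theorems B and D in the arXiv version of \cite{chz} assert that a certain set
of full measure also has capacity pressures equal to the pressure of $\mu$.
In general no such set exists. Take the one-sided full shift on two symbols,
the $(\frac13,\frac23)$ Bernoulli measure, and $f_n=0$. A set $K$ of full
measure meets every cylinder, so $\Lambda(K,\F,n,\e)\ge2^n$ for small $\e$,
whereas $h_\mu(T)<\log2$. Theorem~A is unaffected, since
Definition~\ref{def3} allows a set of measure $\delta$ to be discarded.
\end{remark}

A sequence $\Phi=\{\phi_n\}$ is a \emph{supadditive potential} if
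$\{-\phi_n\}$ is a subadditive potential. Put
$\Phi_*(\mu)=\lim_n\frac1n\int\phi_n\dmu\in(-\infty,\infty]$. As in
\cite{chz}, the pressures of $\Phi$ are obtained by writing $\phi_n(x)$ for
$f_n^\e(x)$ in Definitions~\ref{def1}--\ref{def3}.

\begin{TheoremC}
Let $\Phi$ be a supadditive potential on a TDS $(X,T)$, and let
$\mu\in\mathcal{E}_T$. Then
\[
P^*_\mu(T,\Phi)=\uCP^*_\mu(T,\Phi)=\oCP{}^*_\mu(T,\Phi)=P_\mu(T,\Phi)
=h_\mu(T)+\Phi_*(\mu).
\]
\end{TheoremC}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subadditive measure-theoretic pressures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Partitions are finite and Borel. For a partition $\xi$, let $\xi(x)$ be the
atom containing $x$, and let
\[
\xi_n=\bigvee_{i=0}^{n-1}T^{-i}\xi,\qquad
H(\xi)=-\sum_{A\in\xi}\mu(A)\log\mu(A).
\]
By definition, $h_\mu(T,\xi)=\lim_nH(\xi_n)/n$ and
$h_\mu(T)=\sup_\xi h_\mu(T,\xi)$. We use that $H$ is $T$-invariant, increases
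under refinement, and satisfies $H(\alpha\vee\beta)\le H(\alpha)+H(\beta)$.
We also use Birkhoff's theorem: if $\mu\in\mathcal{E}_T$ and
$\psi\in L^1(\mu)$, then $\frac1n\sum_{i<n}\psi\circ T^i\to\int\psi\dmu$
almost everywhere. All of this is in \cite[Chapters 1 and 4]{walters}.

Theorem~A rests on two estimates, which are proved below.

\begin{proposition}\label{upper}
Let $\mu\in\mathcal{E}_T$ with $h_\mu(T)<\infty$, and let
$s>h_\mu(T)+\F_*(\mu)$. For all sufficiently small $\e>0$ and every
$\delta\in(0,1)$, there is a Borel set $Z$ with $\mu(Z)\ge1-\delta$ and
$\oCP_Z(T,\F,\e)\le s$.
\end{proposition}

\begin{proposition}\label{lower}
Let $\mu\in\mathcal{M}_T$ with $\F_*(\mu)>-\infty$, and let
$s<h_\mu(T)+\F_*(\mu)$. There are $\e_0,\delta_0>0$ with the following
property. If $\{D_i\}$ is a countable family of nonempty Borel sets with
$\mu(\bigcup_iD_i)\ge1-\delta_0$, and $n_i\ge1$ are integers such that $D_i$
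has $d_{n_i}$-diameter at most $2\e_0$, then
\begin{equation}\label{quarter}
\sum_i\exp\Bigl(-sn_i+\sup_{D_i}f_{n_i}\Bigr)\ge\frac14 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem A]
Let $s<h_\mu(T)+\F_*(\mu)$ be real, and let $\e\le\e_0$, $\delta\le\delta_0$
and $\mu(Z)\ge1-\delta$. Applied to Bowen balls, \eqref{quarter} gives, for
all $N$ and $n$,
\[
M(Z,\F,s,N,\e)\ge\tfrac14,\quad
\Lambda(Z,\F,n,\e)\ge\tfrac14e^{sn},\quad
P_\mu(T,\F,n,\e,\delta)\ge\tfrac14e^{sn}.
\]
So all four pressures are at least $s$.

Now let $s>h_\mu(T)+\F_*(\mu)$ be real, let $\e$ be small, and let $Z_\delta$
be the set given by Proposition~\ref{upper}. These sets show that both
capacity pressures are at most $s$. The centres of a cover of $Z_\delta$ form
a spanning set, so
\begin{equation}\label{span}
P_\mu(T,\F,n,\e,\delta)\le\Lambda(Z_\delta,\F,n,\e),
\end{equation}
and $P_\mu(T,\F)\le s$. Finally, $Z=\bigcup_{j\ge2}Z_{1/j}$ has full measure.
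For $t>s$ and any $N$, joining covers of the sets $Z_{1/j}$ gives
\[
M(Z,\F,t,N,\e)\le\sum_{j\ge2}\ \inf_{n\ge N}e^{-tn}\Lambda(Z_{1/j},\F,n,\e)=0 .
\]
Hence $P^*_\mu(T,\F)\le s$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
The functions $f_n^\e$ are bounded and lower semicontinuous, and
$f_n^\e\le n\|f_1\|$. They satisfy $f^\e_{n+m}\le f^\e_n+f^\e_m\circ T^n$,
because $B_{n+m}(x,\e)=B_n(x,\e)\cap T^{-n}B_m(T^nx,\e)$.

Choose $k$ with $h_\mu(T)+\frac1k\int f_k\dmu<s$. By uniform continuity of
$f_k$, the same holds with $f_k^\e$ in place of $f_k$ for all small $\e$. Fix
such an $\e$, and a partition $\xi$ into sets of diameter less than $\e$. For
a large multiple $m$ of $k$ we then have $H(\xi_m)+\int f_m^\e\dmu<ms$. In
other words,
\[
\int\psi\dmu<ms,\qquad\text{where }\ \psi=f_m^\e-\log p,\quad
p(x)=\mu(\xi_m(x)).
\]
By Birkhoff's theorem, there are $r_0\ge1$ and a Borel set $Z$ with
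$\mu(Z)\ge1-\delta$ such that $\sum_{i<rm}\psi(T^ix)\le rm^2s$ for all
$x\in Z$ and $r\ge r_0$.

Let $n$ be large and $r=\lfloor n/m\rfloor-1$, so that $m\le n-rm<2m$. Given
$x\in Z$, sort the indices $i<rm$ by their residue modulo $m$. For some
$j\in\{0,\dots,m-1\}$ we get $\sum_{l<r}\psi(T^{j+lm}x)\le rms$, and therefore
\[
f_n^\e(x)\le2m\|f_1\|+\sum_{l<r}f_m^\e(T^{j+lm}x)
\le2m\|f_1\|+rms+\sum_{l<r}\log p(T^{j+lm}x).
\]
Form $E\subset Z$ by picking one point from each atom of $\xi_n$ that meets
$Z$. The balls $B_n(x,\e)$, $x\in E$, cover $Z$, so
\[
\Lambda(Z,\F,n,\e)\le e^{2m\|f_1\|+rms}\sum_{j<m}\ \sum_{x\in E}\
\prod_{l<r}p(T^{j+lm}x).
\]
For fixed $j$, a point $x\in E$ is determined by the $r$ atoms
$\xi_m(T^{j+lm}x)$ together with the atoms $\xi(T^tx)$ at the remaining
$n-rm$ times $t<n$. Hence the sum over $E$ is at most
$(\#\xi)^{2m}\bigl(\sum_{A\in\xi_m}\mu(A)\bigr)^r=(\#\xi)^{2m}$. Since $m$ is
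fixed and $rm/n\to1$, we obtain $\oCP_Z(T,\F,\e)\le s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Choose a partition $\xi$ and $\eta\in(0,1)$ with
\begin{equation}\label{gap}
h_\mu(T,\xi)+\F_*(\mu)>s+2\eta .
\end{equation}
By regularity of $\mu$, there are compact sets $K_A\subset A$, $A\in\xi$,
such that the partition $\zeta$ consisting of $\bigcup_AK_A$ and the sets
$A\setminus K_A$ has $H(\zeta)<\eta$. Take $\e_0$ so that any two of the sets
$K_A$ are more than $2\e_0$ apart. Then
\begin{equation}\label{zeta}
\zeta(x)=\zeta(y)\ \text{ and }\ d(x,y)\le2\e_0
\quad\Longrightarrow\quad\xi(x)=\xi(y).
\end{equation}
Put $C=\|f_1\|+|s|+\log(4\,\#\xi)$ and $\delta_0=\eta/(2C)$.

Suppose that \eqref{quarter} fails. Keep finitely many of the sets $D_i$,
with union $U$ of measure greater than $1-2\delta_0$, and let $L$ be the
largest of their $n_i$. Consider an alphabet with two kinds of letters:
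\begin{itemize}
\item each remaining index $i$, with length $n_i$ and weight
$q(i)=\exp(-sn_i+\sup_{D_i}f_{n_i})$;
\item each atom $A\in\xi$, with length $1$ and weight $q(A)=1/(4\,\#\xi)$.
\end{itemize}
Let the weight $q(w)$ of a word be the product of the weights of its letters.
The letters have total weight at most $1/2$, so the nonempty words have total
weight at most $\sum_{r\ge1}2^{-r}=1$.

Fix $n$. To each $x\in X$ we assign a word $W(x)$, starting at time $t=0$. If
$T^tx\in U$ and $t\le n-L$, write the least $i$ with $T^tx\in D_i$. Otherwise
write the atom $\xi(T^tx)$. Increase $t$ by the length of the letter written,
and repeat until $t=n$. The level sets of $W$ form a finite Borel partition
$\pi$. The number $b(x)$ of letters of the second kind in $W(x)$ is at most
$L+\#\{t<n:T^tx\notin U\}$, so $\int b\dmu\le L+2\delta_0n$ by invariance.

We have $f_{n_i}\le sn_i+\log q(i)$ on $D_i$, and $f_1\le s+\log q(A)+C$ on
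$A$. Adding these along the word, subadditivity yields
\[
f_n(x)\le sn+\log q(W(x))+Cb(x).
\]
On the other hand, Jensen's inequality gives
\[
H(\pi)+\int\log q(W(x))\dmu
=\sum_w\mu(W=w)\log\frac{q(w)}{\mu(W=w)}\le\log\sum_wq(w)\le0,
\]
where $w$ runs over the words with $\mu(W=w)>0$. Together these show that
\begin{equation}\label{code}
H(\pi)+\int f_n\dmu\le(s+\eta)n+CL .
\end{equation}

If $W(x)=W(y)$, then each time $t<n$ falls within the same letter for $x$ and
for $y$. Thus either $d(T^tx,T^ty)\le2\e_0$ or $\xi(T^tx)=\xi(T^ty)$. By
\eqref{zeta}, $\pi\vee\zeta_n$ refines $\xi_n$, whence
$H(\xi_n)\le H(\pi)+n\eta$. Insert this in \eqref{code}, divide by $n$ and let
$n\to\infty$. We get $h_\mu(T,\xi)+\F_*(\mu)\le s+2\eta$, contrary to
\eqref{gap}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pressures of sets of positive measure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

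Ergodicity lets us spread a set of positive measure over most of the space,
at a bounded cost.

\begin{proof}[Proof of Theorem B]
Fix a real $s<h_\mu(T)+\F_*(\mu)$, take $\e_0,\delta_0$ from
Proposition~\ref{lower}, and let $\e\le\e_0$. Let $\mu(Z)>0$. By ergodicity,
$\mu(\bigcup_{j=1}^JT^{-j}Z)\ge1-\delta_0$ for some $J$. Cover $X$ by Borel
sets $V_1,\dots,V_R$ of $d_J$-diameter at most $2\e_0$.

Given any cover of $Z$ by balls $B_i=B_{n_i}(x_i,\e)$, apply
Proposition~\ref{lower} to the nonempty sets $V_a\cap T^{-j}B_i$, where
$1\le a\le R$ and $1\le j\le J$, with the lengths $j+n_i$. On such a set
$f_{j+n_i}\le J\|f_1\|+f^\e_{n_i}(x_i)$. Therefore
\begin{equation}\label{positive}
\sum_i\exp\bigl(-sn_i+f^\e_{n_i}(x_i)\bigr)
\ge\frac{e^{-J(\|f_1\|+|s|)}}{4JR}>0,
\end{equation}
and the bound does not depend on the cover. Hence $P_Z(T,\F,\e)\ge s$, which
proves the inequality in (i). By Theorem~A, there are $\e_j\to0$ and sets
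$Z_j$ of full measure with $P_{Z_j}(T,\F,\e_j)\to h_\mu(T)+\F_*(\mu)$. Their
intersection gives equality in (i).

The upper bound in (ii) follows from Proposition~\ref{upper} and
\eqref{span}. For the lower bound, keep $s$ and $\e$ as above, and suppose
that $\liminf_n\frac1n\log P_\mu(T,\F,n,\e,\delta)<s$. Then there are
$(n_j,\e,\delta)$-spanning sets $E_j$ with
$\sum_{x\in E_j}\exp(-sn_j+f^\e_{n_j}(x))<2^{-j}$. The set
\[
Z=\bigcap_{k\ge1}\ \bigcup_{j\ge k}\ \bigcup_{x\in E_j}B_{n_j}(x,\e)
\]
has measure at least $1-\delta>0$. For each $k$, the balls with $j\ge k$
cover $Z$ with sum less than $2^{1-k}$. This contradicts \eqref{positive}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supadditive measure-theoretic pressures}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The reduction in this section follows \cite{chz}. It is the only place where
we use Kingman's theorem (\cite{kingman}), in the form
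$\phi_n/n\to\Phi_*(\mu)$ almost everywhere for $\mu\in\mathcal{E}_T$.

\begin{proof}[Proof of Theorem C]
Fix $k\ge1$ and $\eta>0$. Put $\varphi=\phi_k/k$ and
$S_n\varphi=\sum_{i<n}\varphi\circ T^i$. For $n\ge2k$,
$r=\lfloor n/k\rfloor-1$ and $0\le j<k$, supadditivity gives
$\phi_n\ge\sum_{l<r}\phi_k\circ T^{j+lk}-2k\|\phi_1\|$. Average over $j$ and
use the uniform continuity of $\varphi$. For small $\e$ we find
\[
\phi_n(x)\ge\sup_{B_n(x,\e)}S_n\varphi-n\eta-2k(\|\phi_1\|+\|\varphi\|).
\]
By Theorem~A for $\{S_n\varphi\}$, each of the four pressures of $\Phi$ is at
least $h_\mu(T)+\frac1k\int\phi_k\dmu-\eta$. Letting $\eta\to0$ and
$k\to\infty$ gives the lower bound.

For the upper bound we may assume $h_\mu(T)+\Phi_*(\mu)<\infty$. Let $\e$ be
small and $\delta\in(0,1)$. By Proposition~\ref{upper} for the zero potential
and by Kingman's theorem, there is a set $Z$ with $\mu(Z)\ge1-\delta$ such
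that, for all large $n$, it is covered by at most $e^{n(h_\mu(T)+\eta)}$ balls
$B_n(\cdot,\e/2)$, and $\phi_n\le n(\Phi_*(\mu)+\eta)$ on $Z$. Replace each
ball that meets $Z$ by a ball of radius $\e$ centred at a point of the
intersection. This gives
\[
\oCP_Z(T,\Phi,\e)\le h_\mu(T)+\Phi_*(\mu)+2\eta .
\]
The second paragraph of the proof of Theorem~A now applies unchanged and
bounds all four pressures by the same number. Let $\eta\to0$.
\end{proof}

\end{document}
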